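\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\Fw}{\mathfrak{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{On the weights in the boundary of Siegel threefolds:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
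\maketitle

\begin{abstract}
\noindent
We give a short proof of Wildeshaus's theorem that the degeneration of an
automorphic Chow motive at the boundary of a Siegel threefold is of Abelian
type, and avoids an explicit, optimal interval of weights. The weight
filtration is built directly, by one truncation on each of the two boundary
strata.

\medskip\noindent
Keywords: Siegel threefolds, weight structures, motives of Abelian type,
intersection motive.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.: 14G35 (11F46, 14C15, 14F20, 14F42).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Our aim is to simplify the proof of the theorem of Wildeshaus
\cite[Thm.~1.6]{Wi6} on which the construction of motives for Siegel modular
forms rests. Let $j$ be the immersion of a Siegel threefold into its
Baily--Borel compactification, and $i$ the immersion of the boundary. A highest
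weight $k_1 \ge k_2 \ge 0$ determines a Chow motive $\CV$ over the threefold.
The theorem says that $E = i^*j_*\CV$ is of Abelian type, that it avoids the
weights strictly between $-k$ and $k+1$, where $k = \min(k_1-k_2,k_2)$, and that
the weights $-k$ and $k+1$ occur.

The boundary is a singular curve, made of a union $Z_1$ of open modular curves
and a finite set $Z_0$ of cusps. The difficulty is that absence of weights cannot
be tested on the restrictions to $Z_1$ and $Z_0$. In \cite{Wi6} it is overcome by
the criterion of \cite[Cor.~4.6]{Wi5}. That criterion depends on the theory of
intermediate extension of Chow motives \cite{Wi3}, and on weight conservativity
over a stratified base \cite{Wi4}. It reduces the problem to the weights of
certain perverse cohomology sheaves. Optimality is then obtained from a second
degeneration, at the cusps of $Z_1$, and an adelic count of the branches of the
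boundary. Cavicchi's extension to Hilbert--Siegel varieties \cite{C} uses the
same criterion.

We use neither the criterion nor the two theories behind it. We cut $E$ over the
smooth curve $Z_1$ into a lower and an upper part, and remove from $E$ the direct
image of the upper part. Let $F$ be the restriction to $Z_0$ of what is left.
The point is to make the second cut in $F$, and not in the restriction of $E$.
The cohomology of $F$ satisfies Poincar\'e duality, and its lower half embeds
into that of $E$. Its weights therefore have the required gap, and cutting $F$
finishes the construction. Both cuts take place among motives of smooth proper
families over a smooth base, where cancelling idempotents suffices. For
optimality, we exhibit a cohomology class of the stabilizer of a cusp which
vanishes on all unipotent subgroups. This makes the second degeneration and the
count of branches unnecessary.

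Let us say what is taken from earlier work. Like \cite{Wi6}, we rely on toroidal
compactifications and on the theorems of Pink and Kostant; the table in
Proposition~\ref{stalks} goes back to Lemma \cite[Sect.~4]{Lm}. Our argument that
$E$ is of Abelian type is essentially that of \cite{Wi6}. The cutting procedure
(Proposition~\ref{cut}) is an easy case of Wildeshaus's minimal weight
filtrations \cite{Wi3}, \cite[Thm.~1.13]{Wi2}. We prove it directly, from
classical results on cycles on Abelian varieties, whose use for this purpose is
also his. So is the idea of halving the work by duality \cite{Wi5}.
Proposition~\ref{class} is a topological version of a suggestion made in
\cite[Rem.~2.10~(b)]{Wi6}, and its dimension estimate comes from the proof of
\cite[Prop.~2.9]{Wi6}. Truncating on one stratum after the other is the gluing
procedure of \cite[1.4.10]{BBD}, carried over to weight structures in \cite{Bo}.
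Vaish \cite{V} and Rastogi--Vaish \cite{RV} use gluing and conservativity for the
related problem of constructing motivic intersection complexes.

Section~\ref{S1} states the theorem. Section~\ref{S2} treats in turn the geometry
of the boundary (Proposition~\ref{geom}), the cutting procedure
(Proposition~\ref{cut}) and the local cohomology (Propositions~\ref{stalks} and
\ref{class}), and then assembles the proof.

\medskip
{\bf Conventions}: Schemes are separated and of finite type over $\BQ$. We write
$DM(S)$ for the category of constructible Beilinson motives over $S$ \cite{CD1},
$\one_S$ for its unit, and $\BD$ for Verdier duality. A \emph{thick} subcategory
is a full triangulated subcategory closed under direct factors.

The category $DM(S)$ carries a bounded weight structure \cite{Bo,H}. The objects
of weight zero are called \emph{Chow motives}; they include $f_*\one_Y(n)[2n]$
for $f$ proper and $Y$ smooth. The shift $[1]$ raises weights by one. The
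conditions ``of weights $\le w$'' and ``of weights $\ge w$'' are stable under
extensions and direct factors. The first is preserved by $f^*$ and $f_!$, the
second by $f^!$ and $f_*$, and $\BD$ changes the signs of weights. Every morphism
from weights $\le w$ to weights $\ge w+1$ is zero. If a thick subcategory is
generated by Chow motives, then weight filtrations of its objects can be chosen
inside it, and its Chow motives are the direct factors of finite sums of the
generators \cite[Cor.~2.1.2]{BS}.

We fix a prime $\ell$. The $\ell$-adic realization $R_\ell$ commutes with the six
operations \cite[Sect.~7.2]{CD2}. Degrees and truncations of complexes of sheaves
are the ordinary ones. For a closed point $x \in S$ and $F \in DM(S)$, let
$H^n_x(F)$ be the $n$-th cohomology of the geometric stalk of $R_\ell(F)$ at $x$.
It is a Galois module over a number field, and its weights are those of the
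Frobenius elements at almost all primes. By \cite{D}, if $F$ is of weights
$\le w$, then $H^n_x(F)$ is of weights $\le n+w$.

\section{Statement of the main result}
\label{S1}

Let $G = GSp_{4,\BQ}$, for the form with matrix
$\left(\begin{smallmatrix} 0 & I_2 \\ -I_2 & 0 \end{smallmatrix}\right)$ in the
basis $e_1,\ldots,e_4$ of the standard representation $V$. Let $\lambda$ be the
similitude character. For integers with $r \equiv n_1+n_2 \bmod 2$, put
\[
\alpha(n_1,n_2,r) : \diag(a,b,a^{-1}q,b^{-1}q) \longmapsto
a^{n_1} b^{n_2} q^{-(r+n_1+n_2)/2} \; .
\]
Fix $\alpha = \alpha(k_1,k_2,r)$ with $k_1 \ge k_2 \ge 0$. Let $V_\alpha$ be the
irreducible representation of highest weight $\alpha$, with respect to the
stabilizer of the flag $\langle e_1 \rangle \subset \langle e_1,e_2 \rangle$.
Set
\[
d := k_1 - k_2 \; , \qquad k := \min(d,k_2) \; , \qquad N := k_1+k_2 \; .
\]

Fix a neat open compact subgroup $K \subset G(\mathbb{A}_f)$. Let $M$ be the
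Siegel threefold of level $K$ over $\BQ$, and $\pi: B^N \to M$ the $N$-th fibre
power of the universal Abelian surface. Let $j: M \to M^*$ be the Baily--Borel
compactification, and $i: Z \to M^*$ its boundary. The stratification $\Phi$ of
$Z$ consists of the closed \emph{Siegel stratum} $i_0: Z_0 \to Z$ and the open
\emph{Klingen stratum} $i_1: Z_1 \to Z$. The scheme $Z_m$ is smooth of
dimension $m$.

Ancona \cite[Thm.~8.6]{A} constructs a tensor functor from representations of $G$
to Chow motives over $M$. It sends $V^\vee$ to the first Chow--K\"unneth
component of $B$ and $\lambda$ to $\one(1)[2]$, and it lifts the canonical
construction of local systems.

\begin{Def}
Let $\CV$ be the image of $V_\alpha$ under Ancona's functor, and $\CL$ the lisse
$\ell$-adic sheaf on $M$ attached to $V_\alpha$. Put $E := i^*j_*\CV \in DM(Z)$.
\end{Def}

The representation $V_\alpha$ is cut out by a projector from
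$(V^\vee)^{\otimes N} \otimes \lambda^{s}$, where $2s = N-r$. Hence $\CV$ is a
direct factor of $\pi_*\one_{B^N}(s)[2s]$. Comparing the Betti and $\ell$-adic
realizations of the projector, and using
$V_\alpha^\vee \cong V_\alpha \otimes \lambda^r$, we get
\begin{equation} \label{basic}
R_\ell(\CV) \cong \CL[-r] \; , \qquad \BD\CV \cong \CV(r+3)[2r+6] \; .
\end{equation}

\begin{Def}[{\cite[Def.~1.10]{Wi1}}]
A motive $F$ is \emph{without weights $a+1,\ldots,b-1$} if there is an exact
triangle $F^- \to F \to F^+ \to F^-[1]$ with $F^-$ of weights $\le a$ and $F^+$
of weights $\ge b$. Weight $w$ \emph{occurs} in $F$ if $F$ is not without
weight $w$.
\end{Def}

\begin{Thm}[Wildeshaus] \label{main}
{\rm (a)} The motive $E$ is a $\Phi$-constructible motive of Abelian type over
$Z$ (see Definition~\ref{abtype}).

\noindent
{\rm (b)} The motive $E$ is without weights $-k+1,\ldots,k$, and the weights $-k$
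and $k+1$ both occur in it. In particular, $E$ is without weights $0$ and $1$ if
and only if $k_1 > k_2 > 0$.
\end{Thm}

\begin{Rem}
For $k_1 > k_2 > 0$, the theorem yields the intersection motive with coefficients
in $\CV$, its Hecke operators, and Grothendieck motives for Siegel modular forms.
For these deductions, see \cite[Sect.~1 and 3]{Wi6}.
\end{Rem}

\section{Proof of the main result}
\label{S2}

We begin with the geometry. Stratifications are finite, and the closure of a
stratum is required to be a union of strata. \emph{Tate motives} over $S$ are the
objects of the triangulated category generated by the $\one_S(n)$. A motive over
a stratified scheme is \emph{constructible Tate} if its restriction to each
stratum is Tate.

\begin{Def}[{\cite[Sect.~3]{Wi4}}] \label{abtype}
A proper morphism $\rho: \coprod_\sigma S_\sigma \to Z$ from a stratified scheme
is \emph{of Abelian type} if the following hold.
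\begin{enumerate}
\item[(1)] The reduced strata are regular, and for
$S_\tau \subset \overline{S}_\sigma$, the $!$-restriction of
$\one_{\overline{S}_\sigma}$ to $S_\tau$ is Tate.
\item[(2)] Each stratum maps to one of the $Z_m$, by a composition
\[
S_\sigma \xrightarrow{\ t_\sigma\ } A_\sigma \xrightarrow{\ p_\sigma\ } Z_m \; ,
\]
where $t_{\sigma,*}\one$ is Tate, and $p_\sigma$ is smooth and proper, with
finite disjoint unions of Abelian varieties as geometric generic fibres.
\end{enumerate}
The \emph{$\Phi$-constructible motives of Abelian type} form the thick
subcategory of $DM(Z)$ generated by the direct images of constructible Tate
motives under all such $\rho$.
\end{Def}

We need the following description of toroidal compactifications. It is due to
Pink \cite[3.12--3.22, 6.24, 7.3, 9.21, 12.4]{P1}; see also
\cite[Lemmas~8.1 and 8.4]{Wi3}.

\begin{Thm}[Pink] \label{toroidal}
There is a smooth stratified compactification $Y$ of $B^N$, with $B^N$ as its
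open stratum, to which $\pi$ extends as a morphism $\pi: Y \to M^*$, and which
has the following properties. The closure of each stratum is smooth and
equidimensional. Each stratum $S_\sigma$ in $Y - B^N$ maps to one of the $Z_m$,
by a composition $p_\sigma t_\sigma$. Here $t_\sigma$ is a torsor under a split
torus, and $p_\sigma$ is a torsor under an Abelian scheme followed by a finite
\'etale morphism.
\end{Thm}

Let $\rho: \pi^{-1}(Z) \to Z$ be the restriction of $\pi$. The motives
$t_{\sigma,*}\one$ and $t_{\sigma,!}\one$ are Tate, because $t_\sigma$ is a tower
of complements of zero sections of line bundles. Condition~(1) above holds by
purity. Thus $\rho$ is of Abelian type.

\begin{Def}
(a) Let $\CC \subset DM(Z)$ be the thick subcategory generated by the Chow
motives $\rho_*\one_{\overline{S}_\sigma}(n)[2n]$, for
$S_\sigma \subset \pi^{-1}(Z)$ and $n \in \BZ$.

\noindent
(b) For a smooth scheme $S$, let $\CA(S) \subset DM(S)$ be the thick subcategory
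generated by the Chow motives $p_*\one_A(n)[2n]$, where $p: A \to S$ is smooth
and proper, and its geometric fibres are finite disjoint unions of Abelian
varieties.
\end{Def}

\begin{Prop} \label{geom}
The category $\CC$ contains $E$ and is stable under $i_{1,*}i_1^*$. Moreover,
$i_m^*\CC \subset \CA(Z_m)$ for $m = 0,1$.
\end{Prop}

\begin{proof}
Let $\CT$ be the triangulated category of constructible Tate motives over $Y$.
By localization, it is generated by the extensions by zero of the
$\one_{S_\sigma}(n)$, and also by the $\one_{\overline{S}_\sigma}(n)$. Let $u$ be
the immersion of an open union of strata. The first set of generators shows that
$\CT$ is stable under $u_!u^*$. The second shows that it is stable under $\BD$,
as the $\overline{S}_\sigma$ are smooth. It is therefore stable under $u_*u^*$.

By proper base change, $i^*\pi_*\CT \subset \CC$. Taking for $u$ the immersion of
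$B^N$, we find $i^*j_*\pi_*\one_{B^N} = i^*\pi_*u_*\one \in \CC$, whence
$E \in \CC$. Next, take for $u$ the complement of $\pi^{-1}(Z_0)$. For
$T \in \CT$ supported on $\pi^{-1}(Z)$, we find
$i_{1,*}i_1^*\rho_*T = \rho_*u_*u^*T \in \CC$. Finally, $i_m^*\rho_*$ sends the
extension by zero of $\one_{S_\sigma}$ to zero or to
$p_{\sigma,*}t_{\sigma,!}\one$, which lies in $\CA(Z_m)$.
\end{proof}

We turn to the cutting procedure. By smooth and proper base change, objects of
$\CA(S)$ have lisse cohomology sheaves, and $H^n_x(C)$ is pure of weight $n$ for
every Chow motive $C \in \CA(S)$. Consequently, if $F \in \CA(S)$ is of weights
$\ge w$, then $H^n_x(F)$ is of weights $\ge n+w$.

\begin{Lem} \label{cycles}
Let $S$ be smooth and connected, of dimension at most one. Fix a closed point
$x$, and put $H := \bigoplus_n H^n_x$. For a Chow motive $C \in \CA(S)$, the
kernel of $\End(C) \to \End(H(C))$ consists of nilpotent elements, and the image
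is a semisimple $\BQ$-algebra.
\end{Lem}

\begin{proof}
Both properties pass to direct factors, so let $C$ be a finite sum of motives
$p_*\one_A(n)[2n]$. They hold for the restriction of $C$ to any point of $S$,
closed or generic. Indeed, homologically trivial endomorphisms of such a motive
are nilpotent \cite[Prop.~7.5, Ex.~9.1]{Ki}, and homological equivalence
coincides with numerical equivalence \cite[Thm.~4]{Li}; both statements can be
checked after embedding the residue field into $\BC$. Endomorphisms modulo
numerical equivalence form a semisimple algebra \cite{J}.

Now let $S$ be a curve, with generic point $\eta$. The ring $\End(C)$ is a sum of
Chow groups of products $A \times_S A'$, so it surjects onto $\End(C_\eta)$. As
the cohomology sheaves are lisse, an endomorphism acts trivially on one geometric
stalk if and only if it does on all. Hence the image in question is the same as
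for $C_\eta$. Any element of the kernel has a power which vanishes at $\eta$,
hence on a dense open subset. A higher power $h$ also vanishes on the finite
complement $\iota: \Sigma \to S$ of that subset. By localization, $h$ factors
through the adjunction $C \to \iota_*\iota^*C$. The composite of $h$ followed by
this adjunction is zero, since $\iota^*h = 0$. Thus $h^2 = 0$.
\end{proof}

\begin{Prop} \label{cut}
Let $S$ be smooth of dimension at most one, $\CB \subset \CA(S)$ a thick
subcategory generated by Chow motives, and $F \in \CB$. Let $a < b$ be integers
such that no $H^n_x(F)$ has a weight strictly between $n+a$ and $n+b$. Then there
is an exact triangle $F^- \to F \to F^+ \to F^-[1]$ in $\CB$, with $F^-$ of
weights $\le a$ and $F^+$ of weights $\ge b$, for which all sequences
\[
0 \longrightarrow H^n_x(F^-) \longrightarrow H^n_x(F) \longrightarrow
H^n_x(F^+) \longrightarrow 0
\]
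are exact.
\end{Prop}

\begin{proof}
We may assume $S$ connected. Exactness can then be checked at a single point $x$;
let $H$ be as in Lemma~\ref{cycles}.

\emph{Claim: if $F$ is of weights $\ge w$, there is an exact triangle
$C \xrightarrow{u} F \to F' \to C[1]$ in $\CB$, with $C$ pure of weight $w$, $F'$
of weights $\ge w+1$, and $H(u)$ injective.}

Shifting, we may assume $w = 0$. Among the triangles in $\CB$ with $C$ of weights
$\le 0$ and $F'$ of weights $\ge 1$, choose one with $\dim H(C)$ minimal. Then
$C$ is a Chow motive, being an extension of $F$ by $F'[-1]$. In the same way,
there is a triangle $C' \to F'[-1] \to F'' \to C'[1]$ in $\CB$, with $C'$ a Chow
motive and $F''$ of weights $\ge 1$. Let $f$ be the composition
$C' \to F'[-1] \to C$, so that $uf = 0$. The quotient
$\ker H^n_x(u) / \im H^n_x(f)$ is a subquotient of both $H^n_x(C)$ and
$H^n_x(F'')$. These have no weight in common, so $\ker H(u) = \im H(f)$.

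Suppose $H(f) \ne 0$. By semisimplicity (Lemma~\ref{cycles} for $C' \oplus C$),
there is $g: C \to C'$ with $H(fgf) = H(f)$. Then $H(fg)$ is a non-zero
idempotent, and $(fg)^2 - fg$ is nilpotent. So some polynomial $e$ in $fg$,
without constant term, is an idempotent with $H(e) = H(fg)$. Since $ue = 0$, the
cone of $(1-e)C \to F$ is a direct factor of $F'$, and hence of weights $\ge 1$.
This contradicts minimality, and proves the claim.

Choose $w_0 \le a$ such that $F$ is of weights $\ge w_0$. Repeated use of the
claim gives morphisms
\[
F = F_{w_0} \longrightarrow F_{w_0+1} \longrightarrow \cdots \longrightarrow F_b
\; ,
\]
all surjective on $H$, such that $F_w$ is of weights $\ge w$ and the fibre $C_w$
of $F_w \to F_{w+1}$ is pure of weight $w$. The module $H^n_x(C_w)$ is a
subquotient of $H^n_x(F)$, of weight $n+w$. For $a < w < b$ it vanishes for all
$n$, so the identity of $C_w$ is nilpotent, and $C_w = 0$. Put $F^+ := F_b$. The
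fibre $F^-$ of $F \to F^+$ is a successive extension of the $C_w$ with $w \le a$.
\end{proof}

Next, we need the weights of the modules $H^{r+n}_x(E) = (R^nj_*\CL)_x$. Let
$Q_0$ and $Q_1$ be the stabilizers in $G$ of $\langle e_1,e_2 \rangle$ and
$\langle e_1 \rangle$, and let $\Fw_m$ be the Lie algebra of the unipotent
radical of $Q_m$. The weight cocharacters of the two boundary components are
\cite[Ex.~4.25]{P1}
\[
h_0(z) = \diag(z^2,z^2,1,1) \; , \qquad h_1(z) = \diag(z^2,z,1,z) \; .
\]

\begin{Thm}[{Pink \cite[5.3.1, 5.5.4, 5.6.6]{P2}}] \label{pink}
The sheaves $R^nj_*\CL$ are lisse on $Z_m$. At a closed point $x \in Z_m$, there
is a decomposition into Galois submodules
\[
(R^nj_*\CL)_x \cong \bigoplus_{p+q=n}
H^p \bigl( \Delta_x , H^q(\Fw_m,V_\alpha) \bigr) \otimes \BQ_\ell \; .
\]
The group $\Delta_x$ is trivial if $m = 1$. If $m = 0$, it is a neat arithmetic
subgroup of the derived group $SL_2$ of the Levi quotient of $Q_0$. If $h_m(z)$
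acts on $H^q(\Fw_m,V_\alpha)$ as $z^{-w}$, then the summand indexed by $(p,q)$ is
pure of weight $w$.
\end{Thm}

\begin{Prop} \label{stalks}
{\rm (a)} Let $x \in Z_1$. For $n = 0,1,2,3$, the module $H^{r+n}_x(E)$ is
non-zero, and pure of weight $r+n+w$, with $w = -k_1$, $-k_2$, $k_2+1$, $k_1+1$,
respectively. It is zero for all other $n$.

\noindent
{\rm (b)} Let $x \in Z_0$. For $n \le 2$, the module $H^{r+n}_x(E)$ is of weights
$\le r+n-d$. For $n = 2$, it is pure of weight $r+2-d$.
\end{Prop}

\begin{proof}
We apply Kostant's theorem \cite[Thm.~5.14]{Ko}. The half sum of the positive
roots is $(2,1)$. The highest weights of $H^q(\Fw_m,V_\alpha)$ are thus obtained
by subtracting $(2,1)$ from those signed permutations of $(k_1+2,k_2+1)$ which
have length $q$ and are dominant for the Levi quotient of $Q_m$. There is exactly
one for each $0 \le q \le 3$, and none otherwise. So $H^q(\Fw_m,V_\alpha)$ is
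irreducible, of highest weight $\alpha(n_1,n_2,r)$ as in the table below. The
integer $w$ of Theorem~\ref{pink} is $r-n_1$ for $m=1$, and $r-n_1-n_2$ for
$m=0$.
{\small
\[
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{m=1} & \multicolumn{2}{c}{m=0} \\
q & (n_1,n_2) & r-n_1 & (n_1,n_2) & r-n_1-n_2 \\ \hline
0 & (k_1,k_2) & r-k_1 & (k_1,k_2) & r-N \\
1 & (k_2-1,k_1+1) & r+1-k_2 & (k_1,-k_2-2) & r+2-d \\
2 & (-k_2-3,k_1+1) & r+3+k_2 & (k_2-1,-k_1-3) & r+4+d \\
3 & (-k_1-4,k_2) & r+4+k_1 & (-k_2-3,-k_1-3) & r+6+N
\end{array}
\]}%
This proves (a). For $m = 0$ and $q = 1,2$, the restriction to $SL_2$ is
irreducible of dimension $N+3$, so the Zariski dense subgroup $\Delta_x$ has no
invariants in it. Also, $\Delta_x$ is a free group. In total degree at most two,
only $(p,q) = (0,0)$, $(1,0)$ and $(1,1)$ can therefore contribute. Their weights
are $r-N$, $r-N$ and $r+2-d$. As $N \ge d$, part (b) follows.
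\end{proof}

The last ingredient is needed only for optimality.

\begin{Prop} \label{class}
Assume $N \ge 1$. Then for some $x \in Z_0$, the stalk $(R^2j_*\CL)_x$ contains a
non-zero germ whose restriction to $Z_1$ vanishes near $x$.
\end{Prop}

\begin{proof}
By the comparison theorem, we may work over $\BC$ in the classical topology, with
the local system defined by $V_\alpha$. One component of $M^*(\BC)$ is
$\Gamma \backslash \FH^*$. Here $\Gamma = Sp_4(\BQ) \cap K$, and $\FH^*$ is the
union of the Siegel upper half space $\FH$ and its rational boundary components,
with the Satake topology. Each $y \in \FH^*$ has a basis of open neighbourhoods
$\Omega$ which are stable under the stabilizer $\Gamma_y$, and disjoint from
$\gamma\Omega$ for $\gamma \in \Gamma - \Gamma_y$ \cite[Thm.~4.9]{BB}. A class
$\xi \in H^2(\Gamma_y,V_\alpha)$ thus defines a section of $R^2j_*\CL$ over
$\Gamma_y \backslash \Omega$. Its germ at $y' \in \Omega$ is the one defined by
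the restriction of $\xi$ to $\Gamma_{y'} \subset \Gamma_y$.

Let $y$ be the boundary point fixed by $Q_0$, and $x \in Z_0$ its image. The sets
$\Omega \cap \FH$ are cofinal with the sets
\[
\{ \tau \in \FH \; : \; {}^tv \, \mathrm{Im}(\tau) \, v > \kappa
\text{ for all } v \in L - \{0\} \} \; , \qquad \kappa > 0 \; ,
\]
where $L \subset \BQ^2$ is a lattice chosen to make them $\Gamma_y$-stable. These
sets are convex, so $H^2(\Gamma_y,V_\alpha) = (R^2j_*\CL)_x$. On the other hand,
if $y'$ lies over $Z_1$, then $\Gamma_{y'}$ is unipotent. Indeed, its image in
the Levi quotient $\mathbb{G}_m \times SL_2$ lies in an arithmetic group and
fixes a point of the upper half plane. This image is therefore finite, and
trivial by neatness. It thus suffices to find a non-zero
$\xi \in H^2(\Gamma_y,V_\alpha)$ which vanishes on all unipotent subgroups.

There is an extension $1 \to \Lambda \to \Gamma_y \to \Delta \to 1$, where
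$\Lambda$ is a lattice in the unipotent radical of $Q_0$, and $\Delta$ is a neat
arithmetic subgroup of $SL_2(\BQ)$. By van Est's theorem \cite{vE},
$U := H^1(\Lambda,V_\alpha)$ equals $H^1(\Fw_0,V_\alpha)$, the irreducible
representation of $SL_2$ of dimension $N+3 \ge 4$. Let the modular curve of
$\Delta$ have genus $g$ and $c$ cusps, and put $\chi := 2g-2+c \ge 1$. As
$\Delta$ is free of rank $\chi+1$,
\[
\dim H^1(\Delta,U) \ge \chi \dim U \ge 4\chi > \chi + 2 \ge c \; .
\]
The stabilizers $\Delta_1,\ldots,\Delta_c$ of representatives of the cusps are
each generated by a non-trivial unipotent element, so
$\dim H^1(\Delta_\nu,U) = 1$. Hence some non-zero class in $H^1(\Delta,U)$
vanishes on every $\Delta_\nu$, and so on every conjugate of a $\Delta_\nu$.

Each subgroup $\Delta' \subset \Delta$ is free. If $\Gamma' \subset \Gamma_y$ is
its preimage, the Hochschild--Serre spectral sequence therefore gives an
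injection $H^1(\Delta',U) \to H^2(\Gamma',V_\alpha)$, compatible with
restriction. Let $\xi$ be the image of our class for $\Delta' = \Delta$. Any
unipotent subgroup of $\Gamma_y$ maps into a conjugate of some $\Delta_\nu$, so
$\xi$ vanishes on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) holds because $E \in \CC$ (Proposition~\ref{geom}) and $\rho$ is of
Abelian type. We prove (b) in four steps.

\medskip
\emph{Step 1: the cut over $Z_1$.} Let $\CB \subset \CA(Z_1)$ be the thick
subcategory generated by $i_1^*\CC$. Since $i_1$ is open, $\CB$ is generated by
Chow motives. Propositions~\ref{cut} and \ref{stalks}~(a) give an exact triangle
\[
E_1^- \longrightarrow i_1^*E \longrightarrow E_1^+ \longrightarrow E_1^-[1]
\]
in $\CB$, with $E_1^-$ of weights $\le -k_2$ and $E_1^+$ of weights $\ge k_2+1$.
They also show that $R_\ell(E_1^-)$ lies in degrees $\le r+1$, and
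$R_\ell(E_1^+)$ in degrees $\ge r+2$. The realization of the triangle is thus a
truncation triangle:
\begin{equation} \label{trunc}
R_\ell(E_1^+)[r] = \tau_{\ge 2} \bigl( Rj_*\CL|_{Z_1} \bigr) \; .
\end{equation}
Complete the adjoint morphism $E \to i_{1,*}E_1^+$ to an exact triangle
\begin{equation} \label{first}
E' \longrightarrow E \longrightarrow i_{1,*}E_1^+ \longrightarrow E'[1] \; ,
\end{equation}
and put $F := i_0^*E'$. Then $i_1^*E' \cong E_1^-$. By Proposition~\ref{geom}, we
have $E' \in \CC$ and $F \in \CA(Z_0)$.

\medskip
\emph{Step 2: the cohomology of $F$.} Let $x \in Z_0$. The realization of
$i_{1,*}E_1^+$ lies in degrees $\ge r+2$. Hence, by (\ref{first}), the map
$H^{r+n}_x(F) \to H^{r+n}_x(E)$ is injective for $n \le 2$. By
Proposition~\ref{stalks}~(b),
\begin{equation} \label{low}
H^{r+n}_x(F) \text{ is of weights } \le r+n-d \quad \text{for } n \le 2 \; .
\end{equation}

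Factor $j$ as $M \xrightarrow{j'} M^* - Z_0 \xrightarrow{j''} M^*$, and put
$\CI := \tau_{\le 1} Rj'_*\CL$. The cone of $\CI \to Rj'_*\CL$ is the complex
(\ref{trunc}), supported on $Z_1$. Applying $Rj''_*$ and comparing with
(\ref{first}), we find
\[
R_\ell(F)[r] \cong (Rj''_*\CI)|_{Z_0} \; .
\]
As $Z_1$ is smooth of codimension two, and the $R^nj'_*\CL$ are lisse on it,
$\CI$ is Deligne's intersection complex of $\CL$ on $M^* - Z_0$. The duality
$\BD\CL \cong \CL(r+3)[6]$ therefore extends to $\BD\CI \cong \CI(r+3)[6]$
\cite[2.1.11, 2.1.17, Sect.~2.2]{BBD}. For any pair of complementary immersions,
localization gives
\begin{equation} \label{link}
\BD \, i^*j_* \cong i^!j_! \, \BD \cong i^*j_* \, \BD \, [-1] \; .
\end{equation}
Applied to $j''$ and its complement, this shows that $H^{r+n}_x(F)$ is dual to
$H^{r+5-n}_x(F)(r+3)$. So (\ref{low}) implies that
\begin{equation} \label{high}
H^{r+n}_x(F) \text{ is of weights } \ge r+n+d+1 \quad \text{for } n \ge 3 \; .
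\end{equation}

\medskip
\emph{Step 3: the cut over $Z_0$.} By (\ref{low}), (\ref{high}) and
Proposition~\ref{cut} for $\CB = \CA(Z_0)$, there is an exact triangle
$F^- \to F \to F^+ \to F^-[1]$, with $F^-$ of weights $\le -d$ and $F^+$ of
weights $\ge d+1$. Let $E^-$ be a fibre of the adjoint morphism
$E' \to i_{0,*}F^+$, and let $E^+$ be a cone of the composition
$E^- \to E' \to E$. Then $i_1^*E^- \cong E_1^-$ and $i_0^*E^- \cong F^-$.
Localization and the octahedral axiom, respectively, give exact triangles
\begin{gather*}
i_{1,!}E_1^- \longrightarrow E^- \longrightarrow i_{0,*}F^- \longrightarrow
i_{1,!}E_1^-[1] \; , \\
i_{0,*}F^+ \longrightarrow E^+ \longrightarrow i_{1,*}E_1^+ \longrightarrow
i_{0,*}F^+[1] \; .
\end{gather*}
Thus $E^-$ is of weights $\le -k$, and $E^+$ is of weights $\ge k+1$. This proves
that $E$ is without weights $-k+1,\ldots,k$.

\medskip
\emph{Step 4: optimality.} Suppose that $E$ is without weight $-k$. Let
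$P \to E \to P' \to P[1]$ be exact, with $P$ of weights $\le -k-1$ and $P'$ of
weights $\ge -k+1$. The composition $E^- \to P'$ is zero, so $E^- \to E$ factors
through $P$. For all $n$ and $x$, the image of
\begin{equation} \label{image}
H^n_x(E^-) \longrightarrow H^n_x(E)
\end{equation}
is then of weights $< n-k$. We show that this is false.

If $k = k_2$, take $x \in Z_1$ and $n = r+1$. By Step~1, the map (\ref{image}) is
bijective. Its target is non-zero, of weight $n-k$, by
Proposition~\ref{stalks}~(a).

Otherwise $k = d < k_2$, so $N \ge 1$. Take $x \in Z_0$ as in
Proposition~\ref{class}, and $n = r+2$. By (\ref{low}), the map
$H^n_x(F^-) \to H^n_x(F)$ is surjective. By (\ref{trunc}) and (\ref{first}), the
image of (\ref{image}) therefore equals the kernel of
\[
(R^2j_*\CL)_x \longrightarrow
\bigl( R^0i_{1,*} ( R^2j_*\CL|_{Z_1} ) \bigr)_x \; .
\]
This kernel is non-zero by Proposition~\ref{class}, and of weight $n-k$ by
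Proposition~\ref{stalks}~(b).

Hence weight $-k$ occurs in $E$. Finally, (\ref{basic}) and (\ref{link}) give
$\BD E \cong E(r+3)[2r+5]$. So a weight $w$ occurs in $E$ if and only if $1-w$
does, and weight $k+1$ occurs as well.
\end{proof}

\end{document}
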